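\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setenumerate{label={\normalfont(\alph*)}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Prob}{\mathbf P}
\newcommand{\Expec}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\fc}{\mathfrak c}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
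\title[Self-avoiding walks in a Pareto potential]{Anomalous scaling of self-avoiding walks\\ in a Pareto random potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the continuous-time weakly self-avoiding walk on $\Z^d$, $d\ge2$, in an i.i.d.\ Pareto potential with parameter $\alpha$. The strength of the repulsion is fixed and arbitrary, and $\eps=1-2d/\alpha$ is positive and small.

We prove that, for almost every potential, (1) the radius of the path at time $t$ lies between $t^{1-C\eps}$ and $t^{1-c\eps}$ with overwhelming probability, and (2) the free energy exists and its logarithm is of order $\eps^{-(d+1)/(2d)}$. Thus the walk is superdiffusive and polynomially sub-ballistic in every dimension $d\ge2$, and the distance of its size exponents from $1$ is determined up to a constant factor. The same bounds on the radius hold for the strictly self-avoiding walk, at any fixed temperature, in a Pareto potential with parameter slightly above $d$. The proof is a renormalisation argument that controls the cost of crossing a box, on all scales, at the critical point of the model.
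\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\noindent A basic question about a self-avoiding polymer in a random medium is whether the disorder changes the way its size grows with its length. Physicists predict that strong disorder does so in every dimension $d\ge 2$, and that it makes the polymer larger \cite{LM91}. In this paper we prove such a statement for a family of heavy-tailed potentials.

The model is defined in Section~\ref{s:model}, and the relevant scales in Section~\ref{s:scales}. Section~\ref{s:results} contains the results and Section~\ref{s:heur} the picture behind them. Sections~\ref{s:org}--\ref{s:not} cover the plan of the proof, earlier work and notation.

\subsection{The model and main purpose}\label{s:model}

Fix $d\ge2$ and $\beta>0$. Under $\Prob$, let $(\xi(z))_{z\in\Z^d}$ be i.i.d.\ with $\Prob(\xi(z)>r)=r^{-\alpha}$ for $r\ge1$, where $\alpha>d$. Under $\P$, let $X$ be the walk that starts at $0$ and jumps to each neighbour at rate one. With $\ell_t$ denoting its local times, put
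\[
H_t=\sum_{z\in\Z^d}\big[\xi(z)\ell_t(z)-\beta\ell_t(z)^2\big],\qquad
Z_t=\E[\e^{H_t}],\qquad \frac{\mathrm d\P_t}{\mathrm d\P}=\frac{\e^{H_t}}{Z_t}.
\]
This model was introduced by K\"onig, P\'etr\'elis, Soares dos Santos and van Zuijlen \cite{KPSZ}. They take $\beta$ proportional to $t^{q-1}(\log t)^{-q}$, where $q=d/(\alpha-d)$. For $\alpha>2d$ this repulsion vanishes as $t\to\infty$, and they show that the path spends nearly all its time in finitely many sites.

Our purpose is to understand the model when $\beta$ does not depend on $t$. For $\alpha>2d$, peaks of all heights then matter, and there is no reduction to finitely many sites. We study the \emph{radius}
\[
R_t=\max_{s\le t}\|X_s\|,
\]
where $\|\cdot\|$ is the supremum norm.

\subsection{Scales and ranks}\label{s:scales}

A site $z$ contributes at most $\xi(z)^2/(4\beta)$ to $H_t$, so its effective weight is $\xi(z)^2$. For $\alpha>2d$ define
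\[
\eps=1-\frac{2d}{\alpha},\qquad \kappa=\frac{d+1}{2d}\in\Big(\frac12,\frac34\Big],\qquad b_j=2^{(1-\eps)j}.
\]
The \emph{rank} of $z$ is the integer $j\ge0$ with $b_j\le\xi(z)^2<b_{j+1}$. Then
\begin{equation}\label{e:rank}
\Prob(z\text{ has rank at least }j)=2^{-dj}.
\end{equation}
Hence $b_j$ is the size of the largest weight in a box of side $2^j$.

\subsection{Main results: between diffusive and ballistic}\label{s:results}

\begin{theorem}\label{t:main}
Fix $d\ge2$ and $\beta>0$. There are $\eps_0,c,C\in(0,\infty)$, depending only on $d$ and $\beta$, such that the following hold whenever $0<\eps<\eps_0$.
\begin{enumerate}
\item \emph{Size of the path:} $\Prob$-almost surely, for all large $t$,
\[
\P_t\big(t^{1-C\eps}\le R_t\le t^{1-c\eps}\big)\ge1-\e^{-\sqrt t}.
\]
\item \emph{Free energy:} $t^{-1}\log Z_t$ converges $\Prob$-almost surely to a constant $F$, and
\[
\exp(c\eps^{-\kappa})\le F\le\exp(C\eps^{-\kappa}).
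\]
\end{enumerate}
\end{theorem}

The method also applies to strict self-avoidance. To keep the same notation we use the potential $\xi^2$, which is Pareto with parameter $\alpha/2=d/(1-\eps)$.

\begin{theorem}\label{t:saw}
Fix $d\ge2$ and $\beta>0$. For $t\in\N$, give each self-avoiding path $\gamma$ that starts at $0$ and has $t$ vertices the weight $(2d)^{-t}\exp(\beta\sum_{z\in\gamma}\xi(z)^2)$. Let $Z_t$ be the total weight, $\P_t$ the normalised measure and $R_t=\max_{z\in\gamma}\|z\|$. Then Theorem~\ref{t:main} holds for this model, with the bounds on $F$ replaced by $c\eps^{-\kappa}\le F\le C\eps^{-\kappa}$.
\end{theorem}

\begin{remark}[Relevance of the disorder]
Without a potential, the self-avoiding walk is diffusive for $d\ge5$ \cite{HS92}. For $d\le 4$ its size exponent is expected to be at most $3/4$. In our theorems the exponents tend to $1$ as $\eps\downarrow0$. The potential is i.i.d., no force or preferred direction is imposed, and no parameter depends on $t$.\hfill$\Diamond$
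\end{remark}

\begin{remark}[The threshold $\alpha=2d$]
The repulsion changes $\log Z_t$ by at most $\beta t^2$. For $\beta=0$, $\log Z_t$ is of order $t^{\alpha/(\alpha-d)}$ up to logarithmic factors \cite{HMS08}. So for $\alpha<2d$ a fixed repulsion does not affect the leading order, and the free energy is infinite. Theorem~\ref{t:main}(b) shows that the free energy has an essential singularity as $\alpha\downarrow2d$.\hfill$\Diamond$
\end{remark}

\begin{remark}[What is not proved]
We do not show that $\log R_t/\log t$ converges. Our lower bound concerns the radius, not the end-to-end distance. We make no claim for large $\alpha$.\hfill$\Diamond$
\end{remark}

\subsection{Heuristic explanation}\label{s:heur}

Charge the path $\lambda$ per unit of time, and let it profit only from the weights up to $r^{1-\eps}$. Travelling then has a cost $\tau(r)$ per unit of distance. Suppose that the path turns by a small angle $\vartheta$ after each stretch of length $r$. It can choose its next target in a volume $\vartheta^{d-1}r^d$, where it finds a weight of about $\vartheta^{(d-1)/d}r^{1-\eps}$. The detour costs $\tau(r)r\vartheta^2$. The two terms balance when
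\[
\tau(r)\approx\vartheta^{-2\kappa}r^{-\eps}.
\]
On doubling $r$, the cost $\tau$ therefore drops by a fraction of order $\vartheta^2$, and the path becomes longer by a fraction of the same order.

At the critical value of $\lambda$, the cost $\tau(r)$ should stay positive and tend to zero. The self-similar solution has $\vartheta^2\approx\eps$. So crossing a box of side $2^j$ should cost about $\eps^{-\kappa}b_j$, and the dimension of the path should exceed one by an amount of order $\eps$.

The main difficulty is to prove the lower bound on the crossing cost on all scales, with no logarithmic loss and although the critical point is unknown. We consider the first scale at which the bound fails. Its validity on the smaller scales lets us turn cheap crossings into cheap connections between prescribed points inside slabs. These can be joined without intersections and steered through higher peaks. The resulting path gains more than it pays, so $\lambda$ was below the critical value.

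\subsection{Organization of the paper}\label{s:org}

Section~\ref{s:prep} introduces truncated Green functions, the notion of a good scale and three general tools. Section~\ref{s:good} derives the consequences of goodness. In Section~\ref{s:proof} we prove Theorem~\ref{t:main} subject to a lower bound and three upper bounds, which are established in Sections~\ref{s:low} and~\ref{s:up}. Theorem~\ref{t:saw} is proved in Appendix~\ref{s:saw}.

\subsection{Literature remarks}\label{s:lit}

For $\beta=0$ our model is the parabolic Anderson model, whose mass concentrates in a single site with high probability \cite{KLMS09}. The work closest to ours is \cite{KPSZ}. Berger, Torri and Wei \cite{BTW22} found the size exponents of a walk that collects heavy-tailed weights on its range. Their walk is not self-avoiding, the tail parameter is below $d$, and the coupling is scaled with the length.

Le Doussal and Machta \cite{LM91} predicted a strong-disorder phase of the self-avoiding walk with its own size exponent. The rigorous results that we know of for this model on $\Z^d$ concern the quenched critical point; see Lacoin \cite{La14} and Chino and Sakai \cite{CS16}. Without disorder, sub-ballisticity is due to Duminil-Copin and Hammond \cite{DH13} and is quantified in \cite{APPP26}. The preprint \cite{OAI26} obtains the diameter exponent $3/4$ on the honeycomb lattice. We know of no earlier proof that i.i.d.\ disorder makes a self-avoiding walk superdiffusive, at fixed coupling and finite free energy, in a dimension where the pure walk is diffusive.

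Maximising the weight collected by a path is the greedy path problem of \cite{CGGK93,Ma02}. The exponent $\kappa$ appears in the multiscale lower bound of Ganguly, Ginsburg and Nam \cite{GGN24}. Baslingker, Spivak and Vir\'ag \cite{BSV26a,BSV26b} proved that it is sharp and found the exact criterion for linear growth. Their results already give the order of $\log Z_t/t$ in Theorem~\ref{t:saw}, but they do not address the size of the path. Our construction in Section~\ref{s:peaks} follows the idea of \cite{GGN24,BSV26a}. Lemma~\ref{l:polygon} is a scale-by-scale version of the insertion estimate of \cite{BSV26b}.

Comparing crossing costs with point-to-point costs by an induction over scales is familiar from Liouville first-passage percolation \cite{DD19}. The one substantial result that we use without proof is Talagrand's convex distance inequality \cite{Ta95}.

\subsection{Notation}\label{s:not}

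We write $|\cdot|$ for the Euclidean norm, $e_1,\dots,e_d$ for the unit vectors, and $\Lambda_n=\{z\in\Z^d\colon\|z\|\le2^n\}$. A \emph{$j$-box} is a set $2^jx+\{0,\dots,2^j-1\}^d$ with $x\in\Z^d$. For a $j$-box $B$, let $B^+$ be the union of $B$ and the $3^d-1$ $j$-boxes around it.

Constants $c,C\in(0,\infty)$ depend only on $d$ and $\beta$ and may change from line to line. A dependence on $\eps$ or on a parameter $h$ is shown as $C_\eps$ or $C_h$. We put
\begin{equation}\label{e:M}
M=c_0\eps^{-\kappa},
\end{equation}
where $c_0\in(0,1]$ is chosen in Section~\ref{s:peaks}. The constants in Sections~\ref{s:prep} and~\ref{s:good}, and those in Section~\ref{s:low} up to that point, do not depend on $c_0$. We always assume that $\eps$ is small in terms of $d,\beta,c_0$. In particular, $\eps\le1/10$ and $M$ is as large as needed.

\section{Preparation}\label{s:prep}

\subsection{Truncated Green functions and good scales}

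A \emph{path} is a nearest-neighbour sequence $\gamma=(\gamma_1,\dots,\gamma_n)$ with $|\gamma|=n\ge1$ vertices. In sums over $z\in\gamma$, each visited site is counted once. A \emph{trajectory} is a path together with holding times $s_1,\dots,s_n>0$. It has a duration $T=\sum_is_i$ and local times $\ell$. Let $\mu$ be counting measure on paths times $\e^{-2dT}\dd s_1\cdots\mathrm ds_n$. On trajectories from $0$, this is the measure $\int_0^\infty\P(X|_{[0,T]}\in\cdot)\dd T$.

For $j\in\N_0$ put $\varphi_j(y)=b_jy/(b_j+y)$, and let $\varphi_\infty(y)=y$. For $\lambda\ge0$ and a set $\cA$ of trajectories define
\[
\cH_j=\sum_z\big[\varphi_j(\xi(z)\ell(z))-\beta\ell(z)^2\big],\qquad
G_j^\lambda(\cA)=\int_\cA\e^{\cH_j-\lambda T}\dd\mu .
\]
These quantities increase with $j$ and with $\xi$. We often omit $\lambda$. We write $G_j(\gamma)$ when $\cA$ consists of the trajectories with path $\gamma$, $G_j(D)$ when it consists of those in a set $D\subset\Z^d$, and $G_j(x,y;D)$ when they also run from $x$ to $y$. By time reversal, the last quantity is symmetric in $x$ and $y$.

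Each summand of $\cH_j$ is a concave function of $\ell(z)$ that vanishes at zero. This gives the \emph{cutting property}: if a trajectory is cut into consecutive parts, then $\cH_j$ is at most the sum of its values on the parts, with equality if their ranges are disjoint. Unless stated otherwise we cut at jumps, so that $\mu$ factorises.

\begin{definition}[Good scale]\label{d:good}
A \emph{crossing} of a $j$-box $B$ is a trajectory in $B^+$ that starts in $B$ and ends next to $\Z^d\setminus B^+$. Let $\cC(B)$ be the set of crossings. For $\lambda\ge1$ put
\[
a_j=\max\big\{a\in\R\colon\Prob\big(G^\lambda_{j+1}(\cC(B))\le\e^{-a}\big)\ge\tfrac34\big\}.
\]
The scale $j$ is \emph{good} (at $\lambda$) if $a_j\ge Mb_j$, and \emph{bad} otherwise.\hfill$\Diamond$
\end{definition}

Note that $G_{j+1}(\cC(B))\ge\e^{-a_j}$ with probability at least $1/4$. The endpoints $x,y$ of a crossing satisfy $2^j\le\|x-y\|<2^{j+1}$.

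\begin{lemma}\label{l:elem}
Let $\lambda\ge1$.
\begin{enumerate}
\item The one-vertex path $(z)$ satisfies $G_j((z))\ge c/\lambda$. If $z$ has rank at least $i$, $j\ge i$ and $b_i\ge C\lambda^2$, then $G_j((z))\ge\e^{cb_i}$.
\item $|a_0-2\log\lambda|\le C$.
\item If the scale $k$ is bad, then $\lambda\le C(\e^M+\sqrt{b_k})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For the first bound, integrate over holding times $s\le1/\lambda$. For the second, let $\sigma=\min\{1,1/(32\beta)\}$ and integrate over $s\in[\sigma\sqrt{b_i},2\sigma\sqrt{b_i}]$. There $\varphi_j(\xi(z)s)\ge\sigma b_i/2$, while $\beta s^2$ and $(\lambda+2d)s$ are at most $\sigma b_i/8$.

(b) The integral of $\e^{-\lambda T}$ over the trajectories from a given site with more than $n$ vertices is $\lambda^{-1}(2d/(2d+\lambda))^n$. For a $0$-box $B$ we have $\cH_1\le C$ on $\cC(B)$, so $G_1(\cC(B))\le C\lambda^{-2}$. A two-vertex path and (a) give the matching lower bound.

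(c) Let $B$ be a $k$-box. By \eqref{e:rank}, $\xi^2<b_{k+3}$ on $B^+$ with probability at least $1-(3/8)^d\ge3/4$. If $\lambda\ge2\sqrt{b_{k+3}}$, then on this event $\cH_{k+1}\le\lambda T/2$, so $G_{k+1}(\cC(B))\le2^{dk}(4d/\lambda)^{2^k}$. This is at most $\e^{-Mb_k}$ if also $\lambda\ge C\e^M$.
\end{proof}

\subsection{Control of the local times}

Call a nonempty set $\cA$ of trajectories \emph{admissible} if they all lie in one finite set and membership in $\cA$ depends only on the range and the two endpoints. The \emph{Gibbs average} $\av{\cdot}$ of $G_j^\lambda(\cA)$ is the expectation under the normalised measure $\e^{\cH_j-\lambda T}\dd\mu$ on $\cA$. Put $\psi_b(y)=\min\{y,y^2/b\}$ for $b>0$, and $\psi_0(y)=y$.

\begin{lemma}\label{l:loc}
For admissible $\cA$, $j\in\N_0\cup\{\infty\}$ and $\lambda,b\ge0$,
\[
\Big\langle\sum_z\psi_b(\xi(z)\ell(z))\Big\rangle\le C\Big\langle\sum_{z\in\gamma}\psi_b(\xi(z)^2)\Big\rangle
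\qquad\text{and}\qquad \av{|\gamma|}\le C(1+\lambda)\av T .
\]
\end{lemma}

\begin{proof}
By conditioning we may fix the range and the endpoints. All sites below belong to the range.

For neighbours $x\sim y$, let $k_{xy}$ be the number of jumps from $x$ to $y$. Take a trajectory and times $s<s'$ at which it is at $x$ and $y$, respectively. Reversing it on $[s,s']$ creates jumps from $x$ to $y$ at both times. Up to null sets, this is a bijection onto the trajectories with two marked jumps from $x$ to $y$. It preserves the local times and the endpoints, and it maps $\mathrm d\mu\dd s\dd s'$ to $\mu$ times counting measure on the marks. Hence
\[
\av{k_{xy}(k_{xy}-1)\mid\ell}\le2\ell(x)\ell(y),\qquad\text{so}\qquad\av{k_{xy}\mid\ell}\le1+\sqrt{2\ell(x)\ell(y)}.
\]
The number $\nu(z)$ of visits to $z$ therefore satisfies
\begin{equation}\label{e:visits}
\av{\nu(z)}\le C+C\sum_{y\sim z}\big\langle\sqrt{\ell(y)\ell(z)}\big\rangle .
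\end{equation}

Given the path, $\ell(z)$ has a density proportional to
\begin{equation}\label{e:dens}
s^{\nu(z)-1}\e^{\varphi_j(\xi(z)s)}\,\e^{-\beta s^2-(\lambda+2d)s}.
\end{equation}
Put $v(z)=\av{\ell(z)^2}$. Integration by parts and $\varphi_j'\le1$ give $2\beta v(z)\le\av{\nu(z)}+\xi(z)\sqrt{v(z)}$. If $v(y)\le4d\,v(z)$ for all $y\sim z$, then \eqref{e:visits} and $\xi\ge1$ yield $v(z)\le C\xi(z)^2$. The function $\psi_b$ is increasing and $\psi_b(ry)\le\max\{r,r^2\}\psi_b(y)$. So in all cases
\[
\psi_b(v(z))\le C\psi_b(\xi(z)^2)+\frac1{4d}\sum_{y\sim z}\psi_b(v(y)).
\]
Summing over $z$ gives $\sum_z\psi_b(v(z))\le C\sum_z\psi_b(\xi(z)^2)$. The first claim follows, because
\[
\av{\psi_b(\xi(z)\ell(z))}\le\psi_b\big(\xi(z)\sqrt{v(z)}\big)\le\psi_b(\xi(z)^2)+\psi_b(v(z)).
\]

The first two factors in \eqref{e:dens} increase with $s$, so $\av{\ell(z)}\ge c/(1+\lambda)$. Thus the range has at most $C(1+\lambda)\av T$ sites. Summing \eqref{e:visits} over $z$ proves the second claim.
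\end{proof}

\subsection{Concentration}

For a function $u$ with values in $[0,1]$, let $\cH^u_{j+1}$ be $\cH_{j+1}$ with $\varphi_{j+1}$ multiplied by $1-u(z)$ at each site $z$. It also has the cutting property. Since $3/2\le b_{j+1}/b_j\le2$, we have $\varphi_{j+1}\le2\varphi_j$ and $\varphi_{j+1}-\varphi_j\ge\varphi_j^2/(3b_j)$. As $2u\varphi_j\le\varphi_j^2/(3b_j)+3b_ju^2$, it follows that
\begin{equation}\label{e:u}
\cH_j\le\cH^u_{j+1}+3b_j\sum_{z\in\gamma}u(z)^2 .
\end{equation}
It is important that a site is charged only once here, however often it is visited.

\begin{lemma}\label{l:tal}
Let $j\in\N_0$, and let $\cA_1,\cA_2$ be sets of trajectories in a finite set $D$.
\begin{enumerate}
\item Suppose that $E=\{G_{j+1}(\cA_1)\le g_1,\ G_{j+1}(\cA_2)\le g_2\}$ has positive probability. There is a random $u\colon D\to[0,1]$, determined by $\xi|_D$, such that $\Expec[\e^{|u|^2/4}]\le1/\Prob(E)$ and, for every $\xi$,
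\[
\int_{\cA_r}\e^{\cH^u_{j+1}-\lambda T}\dd\mu\le g_r,\qquad r=1,2.
\]
\item For $a\in\R$ and $s\ge0$,
\[
\Prob\big(\log G_{j+1}(\cA_1)\le a\big)\,\Prob\big(\log G_j(\cA_1)\ge a+sb_j\big)\le\e^{-s/12}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be the point of least Euclidean norm in the convex hull of the vectors $(\mathbf 1\{\xi(z)\ne\xi'(z)\})_{z\in D}$ with $\xi'\in E$. Talagrand's inequality \cite[Theorem~4.1.1]{Ta95} states that $\Expec[\e^{|u|^2/4}]\le1/\Prob(E)$ for every product measure $\Prob$.

Write $u=\sum_ip_i\mathbf 1\{\xi\ne\xi^i\}$ as a convex combination with $\xi^i\in E$. Since $\varphi_{j+1}\ge0$, we have $\cH^u_{j+1}(\xi)\le\sum_ip_i\cH_{j+1}(\xi^i)$. H\"older's inequality gives (a). For (b), take $\cA_2=\cA_1$ and $g_1=g_2=\e^a$. Then $\log G_j(\cA_1)\le a+3b_j|u|^2$ by \eqref{e:u}, and we apply Markov's inequality.
\end{proof}

\subsection{Gluing}

The repulsion prevents us from simply concatenating paths. The next lemma replaces concatenation, at a price that is local. For finite $D$ put
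\[
\Gamma_j(D)=(1+\#D)(1+G_j(D))^2 .
\]

\begin{lemma}\label{l:glue}
For $i=1,\dots,n$, let $D_i$ be a finite set containing $x_{i-1}$ and $x_i$, and let $j_i\le j$. Then
\[
G_j\Big(x_0,x_n;\bigcup_iD_i\Big)\ge\prod_{i=1}^n\frac{G_{j_i}(x_{i-1},x_i;D_i)}{\Gamma_{j_i}(D_i)} .
\]
\end{lemma}

\begin{proof}
Let $\gamma^i$ be a path from $x_{i-1}$ to $x_i$ in $D_i$. Start with $y=x_0$ and repeat the following step. Let $i$ be the largest index with $y\in\gamma^i$. If $i=n$, let $\sigma^n$ be the part of $\gamma^n$ from its first visit to $y$ onwards, and stop. Otherwise let $\sigma^i$ be the part of $\gamma^i$ from its first visit to $y$ up to, but excluding, the next vertex that lies on a later path. Such a vertex exists because $x_i\in\gamma^{i+1}$, and it becomes the new $y$. For skipped indices let $\sigma^i$ be empty.

The $\sigma^i$ have disjoint ranges, and together they form a path $\sigma$ from $x_0$ to $x_n$. Write $\gamma^i$ as the concatenation of $\gamma^{i,-}$, $\sigma^i$ and $\gamma^{i,+}$, with $\gamma^{i,-}=\gamma^i$ if $\sigma^i$ is empty. Give the empty path weight one. By the cutting property,
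\[
\prod_iG_{j_i}(\gamma^i)\le G_j(\sigma)\prod_iG_{j_i}(\gamma^{i,-})G_{j_i}(\gamma^{i,+}).
\]
A nonempty $\sigma^i$ begins at the first visit of $\sigma$ to its initial site. Hence, given $\sigma$, there are at most $\prod_i(1+\#D_i)$ possibilities for $(\sigma^i)_i$. Summing over the paths proves the lemma.
\end{proof}

\section{Analysis of good scales}\label{s:good}

\noindent Fix $\lambda\ge1$. We cut a path into \emph{$j$-pieces} as follows. A piece that starts in the $j$-box $B$ runs until just before the path leaves $B^+$, or until the path ends. Let $N_j+1$ be the number of pieces. The first $N_j$ of them are crossings. Let $V_j$ be the number of distinct visited sites of rank at least $j$, and put $p_{ij}=\min\{1,b_i/b_j\}$.

The next lemma says that the crossings must be paid for by visits to peaks. To handle the last piece, it assumes that a $j$-box $B$ satisfies
\begin{equation}\label{e:last}
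\Prob\big(G_{j+1}(B^+)\le\e^{Mb_j}\big)\ge\tfrac34 .
\end{equation}
Proposition~\ref{p:apriori} will show that this assumption is automatic.

\begin{lemma}\label{l:basic}
Let $m,s\ge1$ and $0\le k\le m$. Suppose that every scale $j<k$ is good and satisfies \eqref{e:last}. With probability at least $1-\e^{-s}$, the following hold.
\begin{enumerate}
\item $V_j\le C(N_j+m-j+s)$ for all $j<m$ and all paths in $\Lambda_m$.
\item Let $\cA$ be an admissible set of trajectories in $\Lambda_m$ that visit no site of rank at least $m$. Let $K\in\N_0\cup\{\infty\}$ and $\delta\in(-\infty,1]$. Let $\av\cdot$ be the Gibbs average of $G_K^{\lambda-\delta}(\cA)$, and put
\[
\Theta=\delta\av T-\log G_K^{\lambda-\delta}(\cA).
\]
Then
\begin{equation}\label{e:time}
\tfrac12\av T\le\Theta+Cm+C\sum_{i<m}b_i\av{V_i},
\end{equation}
and, for all $j<k$ and $a\in[Mb_j,a_j]$,
\begin{equation}\label{e:basic}
\frac a4\big(\av{N_j}-4\big)\le\Theta+Cb_j(m-j+s)+C\sum_{i<m}p_{ij}b_i\av{V_i}.
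\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For $j<k$ and a $j$-box $B$, apply Lemma~\ref{l:tal}(a) in $B^+$ to the event
\[
\big\{G_{j+1}(\cC(B))\le\e^{-a_j},\ G_{j+1}(B^+)\le\e^{Mb_j}\big\},
\]
which has probability at least $1/2$. Call the resulting function $u_B$, and extend it by zero. For $j\ge k$ put $u_B=0$. Let $U(B)$ be $|u_B|^2$ plus the number of sites of rank at least $j$ in $B$. Then $U(B)$ depends only on $\xi|_{B^+}$, and $\Expec[\e^{U(B)/8}]\le C$ by \eqref{e:rank}.

The $j$-boxes split into $3^d$ classes, within each of which the $U(B)$ are independent. By H\"older's inequality, the sum $S$ of $U$ over any $n$ distinct $j$-boxes satisfies $\Expec[\e^{cS}]\le C^n$. There are at most $C^{n+m-j}$ connected sets of $n$ $j$-boxes that meet $\Lambda_m$. For a path $\gamma$, the $j$-boxes $B$ with $B^+\cap\gamma\ne\emptyset$ form a connected set of at most $5^d(N_j+1)$ boxes. A union bound therefore shows that, with probability at least $1-\e^{-s}$,
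\begin{equation}\label{e:animal}
\sum_{B\colon B^+\cap\gamma\ne\emptyset}U(B)\le C(N_j+m-j+s)\qquad\text{for all $j<m$ and all $\gamma$ in }\Lambda_m.
\end{equation}
We work on this event. It implies (a).

Fix $j<k$ and let $u=\max_Bu_B$, the maximum being over all $j$-boxes. The pieces of a path with $N_j=N$ start in one of at most $C^{m-j}5^{dN}$ sequences of boxes. The cutting property and the choice of the $u_B$ give
\[
\int_\cA\e^{\cH^u_{j+1}-\lambda T+aN_j/2}\dd\mu\le C^{m-j}\e^{Mb_j}\sum_{N\ge0}\big(5^d\e^{-a/2}\big)^N\le 2C^{m-j}\e^a .
\]
The left side equals $G_K^{\lambda-\delta}(\cA)\av{\exp(\cH^u_{j+1}-\cH_K-\delta T+aN_j/2)}$. By Jensen's inequality,
\[
\tfrac a2\av{N_j}\le\Theta+a+C(m-j)+\av{\cH_K-\cH^u_{j+1}} .
\]
Since $y-\varphi_j(y)\le\psi_{b_j}(y)$, \eqref{e:u} and \eqref{e:animal} give
\[
\cH_K-\cH^u_{j+1}\le\sum_z\psi_{b_j}(\xi(z)\ell(z))+Cb_j(N_j+m-j+s).
\]
A site of rank $i$ has $\psi_{b_j}(\xi(z)^2)\le4p_{ij}b_i$. Now \eqref{e:basic} follows from Lemma~\ref{l:loc} and $Cb_j\le a/4$.

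For \eqref{e:time}, apply Jensen's inequality in the same way to $\int_\cA\e^{-T/2}\dd\mu\le2\#\Lambda_m$. This gives $(\lambda-\frac12)\av T\le\Theta+Cm+\av{\cH_K}$. Then use Lemma~\ref{l:loc} with $b=0$.
\end{proof}

\begin{proposition}\label{p:apriori}
Suppose that all scales $j<k$ are good. Then \eqref{e:last} holds for all $j\le k$. Moreover, for every $h\in\N$:
\begin{enumerate}
\item With probability at least $3/4$, for all $K$ and all admissible $\cA$ in $\Lambda_{k+h}$, we have $\log G_K(\cA)\le C_hb_k$, and the Gibbs average of $G_K(\cA)$ satisfies
\[
a_j\big(\av{N_j}-4\big)\le2^{(k-j)/4}\big(C_hb_k-8\log G_K(\cA)\big),\qquad j<k .
\]
\item For $K\le k+h$ and $s\ge0$, $\ \Prob\big(\log\Gamma_K(\Lambda_{k+h})>C_h(1+s)b_k\big)\le2\e^{-s}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By induction on $k$, we may assume \eqref{e:last} for $j<k$. Use Lemma~\ref{l:basic} with $m=k+h+3$, $s=3$ and $\delta=0$. We also require that $\Lambda_{k+h}$ contains no site of rank at least $m$, and at most $C_h$ sites of rank at least $k$. The total probability of failure is at most $\e^{-3}+(3/8)^d+1/20<1/4$.

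Put $x_j=a_j(\av{N_j}-4)_+$ and $x=\max_{j<k}2^{-(k-j)/4}x_j$, with $x=0$ if $k=0$. For $i<k$, Lemma~\ref{l:basic}(a) gives $b_i\av{V_i}\le Cx_i/M+Cb_i(m-i)$. For $k\le i<m$ we have $b_iV_i\le C_hb_k$. Hence, for $0\le j\le k$,
\begin{equation}\label{e:gron}
\sum_{i<m}p_{ij}b_i\av{V_i}\le\frac CM2^{(k-j)/4}x+C_hb_k .
\end{equation}
If $x=0$, then \eqref{e:time} and \eqref{e:gron} with $j=0$ give $\Theta\ge-C_hb_k$. If $x>0$, let $j$ attain the maximum. Then \eqref{e:basic} with $a=a_j$ gives $x_j/4\le\Theta+C_hb_k+Cx_j/M$, and $C/M\le1/8$. In both cases $0\le x\le8\Theta+C_hb_k$. This proves (a). Taking $h=1$, we obtain \eqref{e:last} for $j=k$, since $M$ is large.

Part (b) follows from Lemma~\ref{l:tal}(b) and the bound on $G_{K+1}(\Lambda_{k+h})$ in (a).
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\noindent We approach the critical point through the numbers
\[
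\lambda_m=\sup\{\lambda\ge1\colon\text{some scale $j\le m$ is bad at }\lambda\}.
\]
They increase with $m$. By Lemma~\ref{l:elem}(b) and (c),
\begin{equation}\label{e:lam0}
c\,\e^{M/2}\le\lambda_m<\infty .
\end{equation}
All scales $j\le m$ are good at $\lambda_m$. Indeed, they are good at every larger $\lambda$, and $G^\lambda_{j+1}$ increases to $G^{\lambda_m}_{j+1}$ as $\lambda\downarrow\lambda_m$.

\begin{proposition}[Lower bound]\label{p:low}
For a suitable choice of $c_0$ in \eqref{e:M}, almost surely, for all large $m$ and all $t>0$,
\[
Z_t\ge\exp(\lambda_mt-mb_m).
\]
\end{proposition}

Let $\cA_n$ be the set of trajectories that start at $0$ and stay in $\Lambda_n$.

\begin{proposition}[Upper bounds]\label{p:up}
There are $A,c_1>0$, depending only on $d$ and $\beta$, such that almost surely the following hold for all large $n$, with $m=n+\lceil\log_2n\rceil$.
\begin{enumerate}
\item \emph{Total weight:} every path from $0$ with $2^{n-1}<|\gamma|\le2^n$ satisfies $\sum_{z\in\gamma}\xi(z)^2\le C\eps^{-\kappa}|\gamma|$.
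\item \emph{Confined paths:} $\log G_\infty^\lambda(\cA_n)\le C_\eps mb_m$ for $\lambda=\lambda_m-2^{-2A\eps m}$.
\item \emph{Extended paths:} $\log G_\infty^\lambda(\cA_n\setminus\cA_{n-1})\le-2^{(1-\eps+c_1\eps)n}$ for $\lambda=\lambda_m+2^{-\eps n}$.
\end{enumerate}
\end{proposition}

These propositions are proved in Sections~\ref{s:low} and~\ref{s:up}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\gamma$ be the path of $X$ up to time $t$. Then $H_t\le\sum_{z\in\gamma}\xi(z)^2/(4\beta)$, and $|\gamma|-1$ is Poisson with mean $2dt$ under $\P$. Propositions~\ref{p:low} and~\ref{p:up}(a) therefore give
\begin{equation}\label{e:F}
F:=\lim_{m\to\infty}\lambda_m\le\liminf_{t\to\infty}\frac{\log Z_t}t\le\limsup_{t\to\infty}\frac{\log Z_t}t\le\exp(C\eps^{-\kappa}).
\end{equation}

Let $\cA$ be an admissible set of trajectories from $0$, and let $t\ge\max\{1,\lambda\}$. Prolong the last holding time of a trajectory of duration $t$ by at most $1/t$. This lowers $\cH_\infty-(\lambda+2d)T$ by at most $C$. Hence
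\begin{equation}\label{e:fixed}
\E\big[\e^{H_t};X|_{[0,t]}\in\cA\big]\le Ct\,\e^{\lambda t}G^\lambda_\infty(\cA).
\end{equation}
Below, $t$ is large and $m=n+\lceil\log_2n\rceil$, so that $mb_m\le Cn^22^{(1-\eps)n}$.

\emph{The radius is not small.} Take $n=\lceil(1-3A\eps)\log_2t\rceil$, so that $2^m\le t$. By \eqref{e:fixed} and Propositions~\ref{p:low} and~\ref{p:up}(b),
\[
\P_t(R_t\le2^n)\le Ct\exp\big(-t^{1-2A\eps}+C_\eps mb_m\big)\le\exp(-t^{1-3A\eps}).
\]

\emph{The radius is not large.} Let $n$ satisfy $2^{(1+c_1\eps/2)n}\ge t$. Using Proposition~\ref{p:up}(c) instead, we get
\[
\P_t(2^{n-1}<R_t\le2^n)\le Ct\exp\big(2^{-\eps n}t-2^{(1-\eps+c_1\eps)n}+mb_m\big)\le\exp(-2^{(1-\eps)n}).
\]
Summing over these $n$ shows that $\P_t(R_t>t^{1-c_1\eps/4})\le\exp(-t^{2/3})$. As $\eps$ is small, this proves (a).

\emph{The free energy.} Take $n=\lceil\log_2t\rceil$. By (a), $\P_t(R_t\le2^n)\ge1/2$. So \eqref{e:fixed} and Proposition~\ref{p:up}(b) give $\log Z_t\le Ft+o(t)$. Together with \eqref{e:lam0} and \eqref{e:F}, this proves (b).
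\end{proof}

\section{Lower bound: proof of Proposition \ref{p:low}}\label{s:low}

\noindent Fix $\lambda\ge1$ at which some scale is bad, and let $k$ be the first bad scale. We will show that
\begin{equation}\label{e:goal}
\Prob\big(Z_t<\e^{\lambda t-sb_k}\text{ for some }t>0\big)\le C_\eps\e^{-c_\eps s},\qquad s\ge0,
\end{equation}
with constants that do not depend on $\lambda$ or $k$. This implies the proposition. Indeed, let $\lambda\uparrow\lambda_m$ through values with $k\le m$, take $s=m$, and apply the Borel--Cantelli lemma.

\subsection{From crossings to connections}\label{s:links}

Put $Y_j=Mb_k2^{-(k-j)/2}$ for $-1\le j\le k$, so that $b_j\le Y_j$. We first claim that
\begin{equation}\label{e:aj}
a_j\le CY_j\quad\text{for }0\le j\le k-4,\qquad\text{and}\qquad1+\log\lambda\le CY_{-1}.
\end{equation}
Let $B$ be the $k$-box containing $0$. Since $k$ is bad, $G_{k+1}(\cC(B))>\e^{-Mb_k}$ with probability larger than $1/4$. This event meets the event of Proposition~\ref{p:apriori}(a) with $h=1$. Every crossing of $B$ has $(N_j+1)2^{j+1}\ge2^k$, and so $N_j-4\ge2^{k-j-3}$ for $j\le k-4$. This gives the bound on $a_j$. The bound on $\lambda$ then follows from Lemma~\ref{l:elem}(b) if $k\ge4$, and from Lemma~\ref{l:elem}(c) if $k\le3$.

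For $j\ge0$ and $\|x-y\|<2^{j+1}$, let $D_j(x,y)=(x+\Lambda_{j+1})\cup(y+\Lambda_{j+1})$. For neighbours $x,y$, let $D_{-1}(x,y)=\{x,y\}$. In both cases define the \emph{cost}
\[
\fc_j(x,y)=\big[\log\Gamma_{j+2}(D)-\log G_{j+2}(x,y;D)\big]_+,\qquad D=D_j(x,y).
\]
By Lemma~\ref{l:elem}(a) and \eqref{e:aj}, we always have $\fc_{-1}\le CY_{-1}$.

\begin{lemma}\label{l:link}
There is a constant $C_*$, depending only on $d$ and $\beta$, such that for each $0\le j\le k-4$ there is a deterministic $v_j\in\Z^d$ with $2^j\le\|v_j\|<2^{j+1}$ and
\begin{equation}\label{e:link}
\Prob\big(\fc_j(0,v_j)>C_*Y_j+sb_j\big)\le C\e^{-cs},\qquad s\ge0 .
\end{equation}
\end{lemma}

We need some terminology, both for the proof and afterwards. Put $v_{-1}=e_1$. A \emph{$j$-link} is a pair $(x,y)$ such that $y-x$ arises from $v_j$ by permuting coordinates and changing signs. Its \emph{domain} is $D_j(x,y)$, and its cost has the law of $\fc_j(0,v_j)$.

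For $j\ge0$, two consecutive $j$-links can produce any of the displacements $\pm2\|v_j\|e_l$. We call such a pair a \emph{$j$-move}. A $(-1)$-move is a single $(-1)$-link. For every $j\ge-1$, a $j$-move has length in $[2^{j+1},2^{j+2})$, and its domains lie within supremum distance $6\cdot2^j$ of its starting point.

The \emph{greedy chain of order $j$} from $x$ to $y$ is built as follows. For $i=j,j-1,\dots,-1$, and for each coordinate in turn, make as many $i$-moves towards $y$ as is possible without overshooting. This uses at most $d\|x-y\|2^{-j-1}$ moves of order $j$ and at most $3d$ moves of each lower order. All moves start in the rectangle spanned by $x$ and $y$.

\begin{proof}[Proof of Lemma~\ref{l:link}]
We use induction on $j$. Let $q\ge2$ be an integer to be chosen. The constants $c,C$ below do not depend on $q$ or $C_*$. We take $C_*$ so large that $\fc_{-1}\le C_*Y_{-1}$.

Fix a $j$-box $B$. If $j<q$, put $\hat x=x$ for $x\in B^+$. If $j\ge q$, let $\hat x$ be the lowest corner of the $(j-q)$-box containing $x$, and join $\hat x$ to $x$ by the greedy chain of order $j-q$. In both cases $\hat x$ takes at most $(3\cdot2^q)^d$ values. If $x,y$ are the endpoints of a crossing of $B$, then $2^j\le\|\hat x-\hat y\|<2^{j+1}$. Moreover, $D_j(\hat x,\hat y)$ contains $B^+$ and all domains of the two chains.

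The $i$-links of a chain are determined by $\hat x$ and by the numbers of moves of orders $i,\dots,j-q$ in each coordinate. So all the chains together use at most $C^{j-i}$ different $i$-links. By the induction hypothesis and a union bound, with probability at least $15/16$ each of these links costs at most $C_*Y_i+C(j-i)b_i$, simultaneously for all $i$. Then every chain has total cost at most $CC_*2^{-q/2}Y_j+Cb_j$.

By Proposition~\ref{p:apriori}(b), $\log\Gamma_{j+1}(B^+)\le Cb_j$ with probability at least $15/16$. With probability at least $1/4$ we have $G_{j+1}(\cC(B))\ge\e^{-a_j}$. In that case $G_{j+1}(x,y;B^+)\ge\e^{-a_j}(\#B^+)^{-2}$ for the endpoints $x,y$ of some crossing.

These three events occur together with probability at least $1/8$. Then Lemma~\ref{l:glue} gives
\[
-\log G_{j+1}\big(\hat x,\hat y;D_j(\hat x,\hat y)\big)\le W:=a_j+Cb_j+CC_*2^{-q/2}Y_j .
\]
Hence some deterministic pair $(\hat x,\hat y)$ satisfies this inequality with probability at least $C^{-q}$. Put $v_j=\hat y-\hat x$. By Lemma~\ref{l:tal}(b),
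\[
\Prob\big(-\log G_{j+2}(0,v_j;D_j(0,v_j))\ge W+sb_{j+1}\big)\le C^q\e^{-s/12}.
\]
Since $D_j(0,v_j)\subset\Lambda_{j+2}$, Proposition~\ref{p:apriori}(b) now gives
\[
\Prob\big(\fc_j(0,v_j)>W+Cqb_j+sb_j\big)\le C\e^{-cs}.
\]
The constants on the right do not depend on those in the induction hypothesis. By \eqref{e:aj}, $W+Cqb_j\le(Cq+CC_*2^{-q/2})Y_j$. Choose $q$ with $C2^{-q/2}\le1/2$, and then $C_*\ge2Cq$. This closes the induction.
\end{proof}

\begin{lemma}\label{l:bridge}
Let $x,y\in\Z^d$ with $y_1-x_1\ge C2^k$. There is a deterministic chain of links from $x+e_1$ to $y-e_1$ with the following properties. Its domains lie in the slab $\{x_1<z_1<y_1\}$ and within distance $C2^k$ of the rectangle spanned by $x$ and $y$. The sum of $Y_j$ over its links, $j$ being the order of the link, is at most $CM2^{-\eps k}|x-y|$.
\end{lemma}

\begin{proof}
Let $k'=\max\{k-4,-1\}$. From $x+e_1$, make seven $j$-moves in the direction $e_1$ for each $j=-1,\dots,k'$ in turn. For $j\ge0$, the first $j$-move starts at distance more than $7\cdot2^j$ from the wall $\{z_1=x_1\}$, so the domains avoid this wall. Do the same from $y-e_1$ in the direction $-e_1$. Join the two points so reached by the greedy chain of order $k'$.

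The resulting chain has at most $C$ links of each order below $k'$, and at most $C|x-y|2^{-k}$ links of order $k'$. The claim follows since $\sum_{j\le k}Y_j\le CMb_k$ and $b_k2^{-k}=2^{-\eps k}$.
\end{proof}

\subsection{Collecting higher peaks}\label{s:peaks}

Set
\[
J=\lceil1/\eps\rceil,\qquad K=k+4J,\qquad g=\lceil(1-\kappa)\log_2J\rceil,\qquad L=2^{K+g},
\]
and, for $r=1,\dots,J$, put $i_r=K-3r$ and $L_r=8^{-r}L=2^{i_r+g}$.

We first separate the peaks from the rest of the potential. Let $\xi'$ be an i.i.d.\ field with the law of $\xi(0)$ conditioned on having rank below $k+J$. Let $\eta_r$ be an i.i.d.\ Bernoulli field with parameter $2^{-di_r-1}$. Take all these fields independent. We have $\sum_{r'\le r}2^{-di_{r'}-1}\le2^{-di_r}$ and $i_J=k+J$. By \eqref{e:rank}, $\max\{\xi'(z)^2,\max_r\eta_r(z)b_{i_r}\}$ is therefore stochastically dominated by $\xi(z)^2$. We couple the fields site by site, so that $\xi'\le\xi$ and $\eta_r(z)=1$ implies that $z$ has rank at least $i_r$.

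Write $z=(z_1,z_\perp)\in\Z\times\Z^{d-1}$. We select sites in $J$ stages. At the same time we construct piecewise linear functions $f_r\colon[0,L]\to\R^{d-1}$, starting from $f_0=0$.

At stage $r$, divide $[0,L]$ into $8^r$ intervals of length $L_r$. Call an interval \emph{free} if its interior does not contain the first coordinate of a site selected earlier. At most $8^r/7$ sites were selected earlier, so at least $6\cdot8^r/7$ intervals are free. The \emph{tube} of a free interval $I$ is
\[
\big\{z\in\Z^d\colon z_1\text{ lies in the middle half of }I,\ \|z_\perp-\lfloor f_{r-1}(z_1)\rfloor\|\le J^{-1/2}L_r\big\}.
\]
It has at least $\frac12J^{-(d-1)/2}L_r^d\ge2^{di_r-1}$ sites. Given the earlier stages, it thus contains a site with $\eta_r=1$ with probability at least $1/5$. If so, select one such site $z$ uniformly at random. Add to $f_{r-1}$ the tent function on $I$ that vanishes at the ends of $I$, has its corner at $z_1$, and makes the graph pass through $z$. Doing this in all free intervals defines $f_r$.

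The graph of $f_J$ contains all selected sites. List them by first coordinate as $z^1,\dots,z^N$, and put $z^0=0$ and $z^{N+1}=Le_1$. Consecutive first coordinates differ by at least $L_J/4\ge2^{k+J-2}$, so Lemma~\ref{l:bridge} applies to each consecutive pair.

At almost every point of $[0,L]$ we have $|f_r'-f_{r-1}'|\le CJ^{-1/2}$. The tubes are symmetric about $\lfloor f_{r-1}\rfloor$, so the conditional mean of $f_r'-f_{r-1}'$ given the earlier stages has norm at most $C/L_r$. By the orthogonality of martingale differences, $\Expec|f_J'|^2\le C$. Hence
\begin{equation}\label{e:length}
\Expec\sum_{l=0}^N|z^{l+1}-z^l|\le CL .
\end{equation}
Also, this sum is always at most $C\sqrt JL$, and $N\le2\cdot8^J$. Let $i(l)=i_r$ if $z^l$ was selected at stage $r$. Since $\eps K\le\eps k+8$,
\begin{equation}\label{e:gain}
\Expec\sum_{l=1}^Nb_{i(l)}\ge c\sum_{r=1}^J8^rb_{i_r}\ge cJ2^K2^{-\eps k}\ge c\eps^{-\kappa}2^{-\eps k}L .
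\end{equation}

Let $\fc'(l)$ be the total cost, computed in the potential $\xi'$, of the chain that Lemma~\ref{l:bridge} assigns to $(z^l,z^{l+1})$. There is an integer $h\ge4J$, depending only on $d$ and $\eps$, such that all domains of these chains lie in
\[
S=\Lambda_{k+h}\cap\{0\le z_1<L\}.
\]
Let $\cB$ be the set of trajectories from $0$ to $(L-1)e_1$ in $S$. Consider those that visit each of $z^0,\dots,z^N$ once, and that run from $z^l+e_1$ to $z^{l+1}-e_1$ inside the open slab between $z^l$ and $z^{l+1}$. All these parts have disjoint ranges, so their weights multiply.

By Lemma~\ref{l:elem}(c) and $M\le\eps^{-3/4}$, we have $b_{k+J}\ge C\lambda^2$ for small $\eps$. Thus Lemma~\ref{l:elem}(a) applies to the selected sites. With Lemma~\ref{l:glue} and $\xi\ge\xi'$, we obtain
\[
\log G_K(\cB)\ge\mathcal X:=c\sum_{l=1}^Nb_{i(l)}-\sum_{l=0}^N\fc'(l)-\log\lambda-C .
\]

The field $\xi'$ is independent of the selected sites. A link domain has at most $C2^{dk}$ sites, so on it the law of $\xi'$ has density at most $2$ with respect to that of $\xi$. Hence \eqref{e:link} holds for $\xi'$ as well, with $2C$ in place of $C$. In particular, a $j$-link has mean cost at most $CY_j$. By \eqref{e:aj}, \eqref{e:length}, \eqref{e:gain} and Lemma~\ref{l:bridge},
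\[
\Expec\mathcal X\ge(c\eps^{-\kappa}-CM)\,2^{-\eps k}L .
\]
We now fix $c_0=\min\{1,c/(2C)\}$, with the constants of this display. Then $\Expec\mathcal X\ge b_k$.

The deterministic bounds after \eqref{e:length}, together with \eqref{e:link}, Lemma~\ref{l:bridge} and H\"older's inequality, give $\Expec\exp(|\mathcal X|/(C_\eps b_k))\le2$. We use this in the inequality $\e^{-x}\le1-x+x^2\e^{|x|}$, and we also use Proposition~\ref{p:apriori}(b). It follows that, for $\sigma$ equal to a sufficiently small $\eps$-dependent constant times $1/b_k$,
\begin{equation}\label{e:mom}
\Expec\big[G_K(\cB)^{-\sigma}\big]\le\e^{-c_\eps},\qquad\Expec\big[\Gamma_K(S)^\sigma\big]\le C_\eps .
\end{equation}

\subsection{Conclusion}\label{s:concl}

Let $S_i$ and $\cB_i$ be the translates of $S$ and $\cB$ by $(i-1)Le_1$. The sets $S_i$ are disjoint. Given $\xi$, sample independently a trajectory from the Gibbs measure of each $G_K(\cB_i)$, and concatenate them. After averaging over $\xi$, their durations are positive and i.i.d., so the total duration is almost surely infinite. Let $q_i$ be the probability, given $\xi$, that the $i$th trajectory is in progress at time $t$. Almost surely, $\sum_iq_i=1$ for all $t$.

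Cut the concatenation of the first $i$ trajectories at time $t$. The Markov property of the walk and the cutting property give
\[
q_i\prod_{l\le i}G_K(\cB_l)\le\e^{-\lambda t}\,\E\big[\e^{H_t};X_t\in S_i\big]\,\Gamma_K(S_i).
\]
Divide by $\Gamma_K(S_i)$ and sum over $i$. We find that, simultaneously for all $t$,
\[
\e^{-\lambda t}Z_t\ge\inf_{i\ge1}\ \Gamma_K(S_i)^{-1}\prod_{l\le i}G_K(\cB_l).
\]
The variables $G_K(\cB_l)$ are i.i.d. By \eqref{e:mom} and the Cauchy--Schwarz inequality, the moment of order $-\sigma/2$ of the $i$th term is at most $C_\eps\e^{-c_\eps i}$. So this term is below $\e^{-sb_k}$ with probability at most $C_\eps\e^{-c_\eps(s+i)}$. Summing over $i$ proves \eqref{e:goal}, and with it Proposition~\ref{p:low}.\qed

\section{Upper bounds: proof of Proposition \ref{p:up}}\label{s:up}

\subsection{Peaks and detours}

For a path from $0$, list the visited sites other than $0$ that have rank at least $l$, in the order of their first visits. Let $P_l$ be the Euclidean length of the closed polygon from $0$ through this list and back to $0$. Then $2|\gamma|\ge P_0\ge P_1\ge\cdots$. For $\theta\in(0,1]$ put
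\[
\Phi_l=(\theta^{1-\kappa}+2^{-l/8})P_l+\theta^{-\kappa}(P_l-P_{l+1}).
\]

\begin{lemma}\label{l:polygon}
Fix $\theta\in(0,1]$ and $m\ge1$. With probability at least $1-3\e^{-m}$, every path from $0$ that visits no site of rank at least $m$ satisfies
\begin{equation}\label{e:polygon}
\sum_{i<m}p_{ij}b_iV_i\le Cmb_m+C\sum_{l<m}p_{lj}2^{-\eps l}\Phi_l\qquad\text{for all }j\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $i<m$. For $l\ge i$ put $\theta_l=\max\{\theta,2^{-l/2}\}$ and $\tau_l=\theta_l^{-\kappa}2^{-(i+l)/2}\le1$. For a unit vector $e$ let
\[
f(v)=\tau_l\big(\theta_l|v|+|v|-v\cdot e\big).
\]
If $f(v)\le y$, then $|v|\le y/(\tau_l\theta_l)$, and the component of $v$ orthogonal to $e$ has length at most $\sqrt2y/(\tau_l\sqrt{\theta_l})$. So the number of nonzero $v\in\Z^d$ with $f(v)\le y$ is at most
\[
Cy(1+y)^{d-1}\tau_l^{-d}\theta_l^{-(d+1)/2}=Cy(1+y)^{d-1}2^{d(i+l)/2}.
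\]
Since $d\ge2$, a sufficiently large constant $C_1$ therefore satisfies
\begin{equation}\label{e:insert}
\e\,2^{l-i}\,2^{-dl}\sum_{v\ne0}\e^{-C_1f(v)}\le\tfrac12 .
\end{equation}

Consider finite lists of distinct nonzero sites, each site carrying a label in $\{l,\dots,m-1\}$. Define the polygon lengths of a list as above, with labels in place of ranks. Let $\Sigma_l$ be the sum, over all such lists, of
\[
\prod_{\text{entries}}\big(\e\,2^{l-i}\,2^{-d\cdot\text{label}}\big)\ \exp\Big(-C_1\sum_{r=l}^{m-1}\tau_r\big(\theta_rP_r+P_r-P_{r+1}\big)\Big).
\]
Only the empty list contributes to $\Sigma_m$, so $\Sigma_m=1$.

A list counted in $\Sigma_l$ arises from one counted in $\Sigma_{l+1}$, say with $n$ entries, by inserting sites of label $l$ into its $n+1$ edges. Take one edge and let $e$ be its direction, chosen arbitrarily if the edge is degenerate. Let $v^1,v^2,\dots$ be the increments leading to the sites inserted into it. This edge contributes at least $\sum_r|v^r|$ to $P_l$, and at least $\sum_r(|v^r|-v^r\cdot e)$ to $P_l-P_{l+1}$. By \eqref{e:insert}, summing over all insertions gives a factor of at most $2$ per edge. As $2^{n+1}(\e2^{l-i})^n=2(\e2^{l+1-i})^n$, we get $\Sigma_l\le2\Sigma_{l+1}$. Hence $\Sigma_i\le2^{m-i}$.

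The labels of a list equal the true ranks with probability at most $\prod2^{-d\cdot\text{label}}$. By Markov's inequality, outside an event of probability $(2/\e)^{m-i}\e^{-m}$, every correctly labelled list counted in $\Sigma_i$ has at most $2m+C_1\sum_{l=i}^{m-1}\tau_l(\theta_lP_l+P_l-P_{l+1})$ entries. Since $1-\kappa\ge1/4$, this gives
\[
V_i\le3m+C_1\sum_{l=i}^{m-1}2^{-(i+l)/2}\Phi_l .
\]
The exceptional probabilities add up to at most $3\e^{-m}$. Finally, multiply by $p_{ij}b_i$ and sum over $i$. For $i\le l$ we have $p_{ij}\le p_{lj}$ and $b_i2^{-(i+l)/2}=2^{-\eps l}2^{-(1/2-\eps)(l-i)}$. This yields \eqref{e:polygon}.
\end{proof}

\subsection{The total weight and the main inequality}

Let $m=n+\lceil\log_2n\rceil$. The box $\Lambda_n$ contains a site of rank at least $m$ with probability at most $3^dn^{-d}$. By the Borel--Cantelli lemma, almost surely the following hold for all large $n$:
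\begin{itemize}
\item $\Lambda_n$ contains no site of rank at least $m$;
\item the conclusions of Lemma~\ref{l:basic} hold with $\lambda=\lambda_m$ and $k=s=m$;
\item \eqref{e:polygon} holds for the three values of $\theta$ used below.
\end{itemize}
Here Lemma~\ref{l:basic} applies by Proposition~\ref{p:apriori}, because all scales $j\le m$ are good at $\lambda_m$.

\begin{proof}[Proof of Proposition~\ref{p:up}(a)]
Use \eqref{e:polygon} with $j=0$ and $\theta=\eps$. It gives
\[
\sum_{z\in\gamma}\xi(z)^2\le2\sum_{i<m}b_iV_i\le Cmb_m+C\eps^{-\kappa}P_0 .
\]
Now use $P_0\le2|\gamma|$ and $mb_m=o(2^n)$.
\end{proof}

This completes the proof of \eqref{e:F}. In particular, we may use that $\lambda_m\le C_\eps$ for all $m$.

Let $\rho=\max_{z\in\gamma}\|z\|$. Each $j$-piece has diameter at most $C2^j$. So, by Lemma~\ref{l:basic}(a), paths from $0$ in $\Lambda_n$ satisfy
\[
P_j+\rho\le C2^j(N_j+V_j+1)\le C2^j(N_j+m).
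\]
Let $\cA\subset\cA_n$ be admissible, and let $\av\cdot$ and $\Theta$ be as in Lemma~\ref{l:basic}(b) with $K=\infty$. Write $\pi_j=\av{P_j}$; then $\pi_m=0$. Combine \eqref{e:basic} for $a=Mb_j$ with \eqref{e:polygon} and the last display. We obtain $c_2>0$, depending only on $d$ and $\beta$, such that
\begin{equation}\label{e:master}
c_2\eps^{-\kappa}2^{-\eps j}\big(\pi_j+\av\rho\big)\le\Theta'+C\sum_{l<m}p_{lj}2^{-\eps l}\av{\Phi_l},\qquad j<m,
\end{equation}
where $\Theta'=\Theta+C_\eps mb_m$. Similarly, \eqref{e:time} becomes
\begin{equation}\label{e:master2}
\tfrac12\av T\le\Theta'+C\sum_{l<m}2^{-\eps l}\av{\Phi_l}.
\end{equation}
We may assume that $c_2\eps^{-\kappa}\ge2$. We will use \eqref{e:master} twice. With $\theta$ a large multiple of $\eps$, it shows that $\pi_j$ cannot decrease quickly in $j$. With $\theta$ a small multiple of $\eps$, it shows that $\pi_j$ cannot decrease slowly.

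\subsection{Proof of Proposition~\ref{p:up}(b)}

Take $\cA=\cA_n$, $\theta=A\eps$ and $\delta=2^{-2\theta m}$. The constant $A$ is chosen below, and we assume that $\eps\le1/(4A)$. Let $j<m$ maximise $2^{(\theta-\eps)j}\pi_j$, and put $y=2^{-\eps j}\pi_j$. Then
\begin{equation}\label{e:max}
2^{-\eps l}\pi_l\le2^{\theta(j-l)}y\qquad\text{for all }l<m .
\end{equation}
Consider the sum in \eqref{e:master} for this $j$. By \eqref{e:max} and telescoping, the terms with $l\ge j$ contribute at most
\[
\Big(\theta^{1-\kappa}\sum_{r\ge0}2^{-\theta r}+\sum_{l\ge0}2^{-l/8}+\theta^{-\kappa}\Big)y\le C\theta^{-\kappa}y .
\]
For $l<j$ we use $\av{\Phi_l}\le3\theta^{-\kappa}\pi_l$ and $p_{lj}=2^{-(1-\eps)(j-l)}$. These terms also contribute at most $C\theta^{-\kappa}y$. Hence
\[
c_2\eps^{-\kappa}y\le\Theta'+CA^{-\kappa}\eps^{-\kappa}y .
\]
Choose $A$ with $CA^{-\kappa}\le c_2/2$. Then $0\le y\le\Theta'$. By \eqref{e:master2} and \eqref{e:max}, for large $n$,
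\[
\av T\le C_\eps m2^{\theta m}\Theta'\le\Theta'/\delta .
\]
Since $\Theta'=\delta\av T-\log G_\infty^{\lambda_m-\delta}(\cA_n)+C_\eps mb_m$, this is the claim.\qed

\subsection{Proof of Proposition~\ref{p:up}(c)}

Take $\cA=\cA_n\setminus\cA_{n-1}$, so that $\rho>2^{n-1}$, and $\delta=-2^{-\eps n}$. Let $\theta=c_3\eps$ and $\zeta=c_4\eps$, where $c_3,c_4\in(0,1/2]$ are chosen below. Define
\[
w_j=2^{\zeta\min\{j,m-j\}},\qquad\Sigma=\sum_{j<m}w_jP_j,\qquad\Omega=\sum_{j<m}2^{\eps j}w_j .
\]
Consecutive weights have a ratio in $[2^{-\zeta},2^\zeta]$, and $\zeta\le\eps/2$. Therefore
\[
\sum_{j<m}2^{\eps j}w_jp_{lj}\le\frac C\eps\,2^{\eps l}w_l,\qquad2^{\eps(m-1)}\le\Omega\le C_\eps2^{\eps m}.
\]
Moreover $\sum_lw_l2^{-l/8}P_l\le CP_0$, and summation by parts gives $\sum_lw_l(P_l-P_{l+1})\le P_0+\zeta\Sigma$.

Multiply \eqref{e:master} by $2^{\eps j}w_j$ and sum over $j$. Since $\sum_jw_j\ge2^{\zeta m/2}$, we obtain
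\[
c_2\eps^{-\kappa}\av\Sigma+2^{n+\zeta m/2}\le\Omega\Theta'+C\eps^{-\kappa}\big(c_3^{1-\kappa}+c_4c_3^{-\kappa}\big)\av\Sigma+C_\eps\pi_0 .
\]
Because $\kappa<1$, we can choose first $c_3$ and then $c_4$ so that $C(c_3^{1-\kappa}+c_4c_3^{-\kappa})\le c_2$. The terms with $\av\Sigma$ can then be dropped. By Lemma~\ref{l:loc} and $\lambda_m\le C_\eps$, we have $\pi_0\le2\av{|\gamma|}\le C_\eps\av T$. Hence
\[
2^{n+\zeta m/2}\le\Omega\big(C_\eps mb_m-\log G_\infty^{\lambda_m-\delta}(\cA)\big)+\big(C_\eps-2^{-\eps n}\Omega\big)\av T .
\]
The last term is negative for large $n$, since $m-n\to\infty$. Consequently
\[
-\log G_\infty^{\lambda_m-\delta}(\cA)\ge c_\eps2^{n+\zeta m/2-\eps m}-C_\eps mb_m\ge2^{(1-\eps+\zeta/3)n}
\]
for large $n$. This is the claim, with $c_1=c_4/3$.\qed

\appendix
\section{The strictly self-avoiding walk}\label{s:saw}

\begin{proof}[Proof of Theorem~\ref{t:saw}]
We use the same argument with the following definitions. A trajectory is a self-avoiding path $\gamma$, and
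\[
T=|\gamma|,\qquad\mu(\{\gamma\})=(2d)^{-|\gamma|},\qquad\cH_j=\sum_{z\in\gamma}\varphi_j\big(\beta\xi(z)^2\big).
\]
We go through all the places where the form of the model was used.

\emph{Cutting and gluing.} Parts of a self-avoiding path are self-avoiding, and so is a concatenation of self-avoiding paths with disjoint ranges. In both cases the weights multiply. So the cutting property and Lemma~\ref{l:glue} hold.

\emph{Local times and concentration.} Lemma~\ref{l:loc} is trivial with $\beta\xi(z)^2\mathbf 1\{z\in\gamma\}$ in place of $\xi(z)\ell(z)$. Inequality \eqref{e:u} and Lemma~\ref{l:tal} are unchanged. The integral of $\e^{-T/2}$ over the trajectories from a given site is still at most $2$. Thus Section~\ref{s:good} applies as it stands.

\emph{Lemma~\ref{l:elem}.} We now have $G_j((z))\ge c\,\e^{-\lambda}$. If $z$ has rank at least $i$ and $j\ge i$, then $\varphi_j(\beta\xi(z)^2)\ge\beta b_i/(1+\beta)$, so $G_j((z))\ge\e^{cb_i}$ whenever $b_i\ge C\lambda$. The integral of $\e^{-\lambda T}$ over the trajectories from a given site with more than $n$ vertices is at most $C\e^{-\lambda(n+1)}$. As before, this gives $|a_0-2\lambda|\le C$. Since $\cH_{k+1}\le b_{k+1}T$, it also shows that a bad scale $k$ forces $\lambda\le C(M+b_k)$.

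\emph{The lower bound.} By these estimates, Section~\ref{s:low} holds with $\lambda$ in place of $\log\lambda$, and with $b_{k+J}\ge C\lambda$ in place of $b_{k+J}\ge C\lambda^2$. In Section~\ref{s:concl} we cut after the $t$th vertex. The remainder may be empty, which is covered by $\Gamma_K\ge1+G_K$.

\emph{The upper bounds and the conclusion.} Inequality \eqref{e:fixed} is immediate. The bound \eqref{e:lam0} becomes $\lambda_m\ge M/2-C$. Since $|\gamma|=t$, Proposition~\ref{p:up}(a) gives $C\eps^{-\kappa}$ on the right of \eqref{e:F}. The rest of Sections~\ref{s:proof} and~\ref{s:up} is unchanged.
\end{proof}

\end{document}
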